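\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainresult}{Main Result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{The best constant in the mean delay stability criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berezansky and Braverman proved that the equation $x'(t)=-\sum_j a_j(t)x(h_j(t))$, $a_j\ge0$, is asymptotically stable when the weighted mean of its delays, measured in the time scale of $\sum_j a_j$, stays below $1+1/e$. For one delay the best constant is the $3/2$ of Myshkis, and for several delays it has remained unknown. We show that it is the root $\tau_*\approx1.412$ of
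\[
\tau\,(2/e)^\tau\Big(1+\int_0^1 e^{\tau u}(1+u)^{-\tau}\,du\Big)=2 .
\]
Above $\tau_*$, unbounded solutions occur even with constant delays and smooth periodic coefficients. At $\tau_*$ all solutions are bounded and, if the delays are bounded, they approach a multiple of one explicit periodic solution up to a drift of phase. The proof compares a solution, backwards in time, with the fastest possible descent from an extremum. It gives a necessary and sufficient stability test for every compact family of delay distributions that is closed under truncation, and for systems built from such equations.
\end{abstract}

\section{Introduction}

Our subject is the scalar equation with several variable delays
\begin{equation}\label{eq}
x'(t)=-\sum_{j=1}^n a_j(t)x(h_j(t)),\qquad t\ge0 .
\end{equation}
The coefficients $a_j\ge0$ are locally integrable, the arguments $h_j(t)\le t$ are measurable, and $A:=\sum_j a_j$ satisfies $\int_0^\infty A=\infty$. We put $A=1$ on $(-\infty,0)$. A \emph{solution} is bounded and Borel measurable on $(-\infty,0]$, is locally absolutely continuous on $[0,\infty)$, and satisfies \eqref{eq} almost everywhere. The equation is \emph{asymptotically stable} if all solutions tend to zero and obey $|x(t)|\le K\sup_{s\le0}|x(s)|$ with a common $K$. Its \emph{mean delay} is
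\[
\bar\tau(t):=\sum_{j=1}^n\frac{a_j(t)}{A(t)}\int_{h_j(t)}^tA(s)\,ds ,
\]
with $\bar\tau(t):=0$ where $A(t)=0$. A change of time makes $A\equiv1$ (Appendix~\ref{appB}), and then $\bar\tau(t)=\sum_j a_j(t)(t-h_j(t))$.

For one delay, the threshold of stability is classical. We quote the first two results for continuous parameters.

\begin{proposition}[\cite{myshkis,yorke,yoneyama,syc}]
If $n=1$, $h_1(t)\to\infty$ and $\limsup_{t\to\infty}\bar\tau(t)<\frac32$, then \eqref{eq} is asymptotically stable.
\end{proposition}

The constant is determined by the antiperiodic solution of Myshkis,
\[
\varpi^-(t)=\begin{cases}1-t,&t\in[0,3/2],\\ -1+\frac12(5/2-t)^2,&t\in[3/2,5/2],\end{cases}
\qquad \varpi^-(t+5/2)=-\varpi^-(t).
\]
Lillo \cite{lillo} showed that at the threshold, solutions which do not decay approach a multiple of $\varpi^-$ on successive half-periods.

With several terms, $\frac32$ remains valid as a bound on the \emph{largest} delay \cite{syc}; see also \cite{malygina}. Such a condition gives a term with a tiny coefficient the same influence as a dominant one. Krisztin obtained a weighted condition.

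\begin{proposition}[\cite{krisztin}]\label{pK}
If $a_j\equiv\alpha_j>0$, $t-h_j(t)\le\tau_j$ and $\sum_j\alpha_j\tau_j<\frac32$, then \eqref{eq} is asymptotically stable. If one only assumes $0\le a_j(t)\le\alpha_j$, the best constant is $1$.
\end{proposition}

Both parts use bounds on the individual terms that are fixed in time. For weights and delays that vary freely, the best available result is the following.

\begin{proposition}[{\cite[Theorem 3.1]{bb}; see \cite[Section 3.1]{review}}]\label{pBB}
Let the coefficients and the delays be bounded. If
\begin{equation}\label{bb1}
\limsup_{t\to\infty}\bar\tau(t)<1+\frac1e ,
\end{equation}
then \eqref{eq} is asymptotically stable. In particular, this is so if $0<a_0\le A(t)\le A_0$ and
\begin{equation}\label{bb2}
\limsup_{t\to\infty}\sum_j a_j(t)(t-h_j(t))<\frac{a_0}{A_0}\Big(1+\frac1e\Big).
\end{equation}
\end{proposition}

The best constant in \eqref{bb1} thus lies between $1+1/e\approx1.368$ and $\frac32$. The 2026 review \cite{review} still gives $1+1/e$ and sets it against the $\frac32$ of Proposition~\ref{pK}; for related questions on these constants see \cite{bbconst}. To our knowledge, neither the value of the best constant nor whether it equals $\frac32$ has been decided.

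We decide both by the method that Braverman and Stavroulakis \cite{BS} used for equations with sign-changing feedback. They compare a solution, backwards from a zero, with the solution that descends from a constant history. The difference of the two is monotone, and near equality forces the solution to follow the threshold periodic one. The comparison function goes back to Myshkis. Test equations with a constant initial function were developed by Malygina and Chudinov \cite{mc} for fixed coefficients and delays in given intervals, and related comparisons for the Yorke functional appear in \cite{ilt,ltt}.

A bound on the mean singles out no largest delay. The worst distribution of delays changes in the course of the descent, so our test equation is nonlinear. We also anchor the backward comparison at every level down to the turning point, and we prove it by induction on the level.

Section~2 states the result. Section~3 contains the comparison, and Section~4 derives from it growth bounds and matching examples. In Section~5 we prove the general criterion, obtain the sharp forms of \eqref{bb1} and \eqref{bb2}, extend the criterion to systems, and treat the critical case. Section~6 discusses the scope of the method.

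\section{The critical mean delay}

For $\tau>0$ put
\begin{equation}\label{Phi}
I(\tau):=\int_0^1\Big(\frac{e^u}{1+u}\Big)^{\tau}du,\qquad
\Phi(\tau):=\tau\Big(\frac2e\Big)^{\tau}\big(1+I(\tau)\big).
\end{equation}
Both $\tau(2/e)^\tau$ and $I(\tau)$ increase on $(0,2]$. Let $\tau_*$ be the unique root of $\Phi(\tau)=2$ in this interval. Appendix~\ref{appA} shows that
\[
1.411<\tau_*<1.413 .
\]
Throughout, $T:=2\tau_*$.

\begin{example}\label{ex1}
Let $b(t):=\min\{1,\tau_*/t\}$ and
\begin{equation}\label{two}
x'(t)=-(1-b(t))\,x(t)-b(t)\,x(0),\qquad t\in[0,T).
\end{equation}
Here $A\equiv1$ and $\bar\tau(t)=\min\{t,\tau_*\}$. The solution with $x(0)=1$ is
\begin{equation}\label{varpi}
\varpi(t)=\begin{cases}1-t,& t\in[0,\tau_*],\\[1mm]
1-\tau_*\Big(\dfrac{1+u}{e^u}\Big)^{\tau_*}\Big(1+\displaystyle\int_0^u\Big(\frac{e^v}{1+v}\Big)^{\tau_*}dv\Big),& t=\tau_*(1+u),\ u\in[0,1].
\end{cases}
\end{equation}
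Hence $\varpi(T)=1-\Phi(\tau_*)=-1$ and $\varpi'(T-)=0$. Restart \eqref{two} at each multiple of $T$. This gives an equation \eqref{eq} with two terms, bounded delays and $\bar\tau\le\tau_*$. It is solved by the extension $\varpi(t+T)=-\varpi(t)$.
\end{example}

This example is the worst case.

\begin{mainresult}
\leavevmode
\begin{enumerate}
\item[(i)] If $\limsup_{t\to\infty}\bar\tau(t)<\tau_*$, then \eqref{eq} is asymptotically stable. If also the coefficients and delays are bounded and $\liminf_{t\to\infty}\int_t^{t+R}A>0$ for some $R$, the stability is uniformly exponential.
\item[(ii)] If $\bar\tau(t)\le\tau_*$ for all large $t$, then all solutions are bounded. They need not tend to zero.
\item[(iii)] For each $\tau>\tau_*$, some equation \eqref{eq} with constant delays, smooth positive periodic coefficients, $A\equiv1$ and $\sup\bar\tau<\tau$ has an unbounded solution.
\item[(iv)] Let $A\equiv1$ and $\bar\tau\le\tau_*$, and let the delays be bounded. For a solution $x$ put $M:=\limsup_{t\to\infty}|x(t)|$. There are points $t_i$ with $t_{i+1}-t_i\to T$ and
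\[
\max_{t\in[t_i,t_{i+1}]}\big|x(t)-(-1)^iM\varpi(t-t_i)\big|\to0 .
\]
\end{enumerate}
\end{mainresult}

The points $t_i$ cannot in general be taken equally spaced. The reason is the one found in \cite[Section 2]{BS} for $\varpi^-$.

\begin{example}
Restart \eqref{two} after the successive times $T-1/i$, $i=1,2,\dots$. At the $i$th restart the amplitude is multiplied by $|\varpi(T-1/i)|=1-O(i^{-2})>0$. It therefore tends to some $M>0$. The restart times $kT-\sum_{i\le k}1/i$ do not converge modulo $T$. So $x(t)=M\varpi(t+\eta)+o(1)$ fails for every $\eta$.
\end{example}

\section{Auxiliary results}

We describe the delays at time $t$ by a measure, and consider
\begin{equation}\label{mu}
x'(t)=-\int_{[0,\infty)}x(t-s)\,\mu_t(ds),\qquad \mu_t\in\M ,
\end{equation}
where $t\mapsto\mu_t$ is measurable. Solutions and stability are understood as for \eqref{eq}.

\begin{definition}\label{family}
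A \emph{delay family} is a nonempty weakly compact set $\M$ of nonzero finite positive Borel measures on $[0,\infty)$ that is closed under truncation. This means that if $\mu\in\M$ and $R\ge0$, then the image of $\mu$ under $s\mapsto\min\{s,R\}$ lies in $\M$.
\end{definition}

Let $m_0>0$ and $m_1$ be the least and greatest total mass in $\M$. By Prokhorov's theorem,
\[
\eta(R):=\sup_{\mu\in\M}\mu((R,\infty))\to0\qquad(R\to\infty).
\]
Our main examples are, for $0<r\le1$ and $\tau>0$,
\[
\M(r,\tau):=\Big\{\mu:\ r\le\mu([0,\infty))\le1,\ \int s\,\mu(ds)\le\tau\Big\}.
\]
These sets are tight by Markov's inequality, weakly closed, and closed under truncation.

Define
\[
S[y](t):=\sup_{\mu\in\M}\int y(t-s)\,\mu(ds).
\]
The operator $S$ is monotone, positively homogeneous and $m_1$-Lipschitz in the supremum norm. It satisfies $S[y-c]\le S[y]-cm_0$ for constants $c\ge0$. By the contraction principle, the \emph{test equation}
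\begin{equation}\label{test}
w'(t)=-S[w](t)\quad(t\ge0),\qquad w(t)=1\quad(t\le0)
\end{equation}
has a unique solution, which is $C^1$ on $[0,\infty)$ with $w'(0)=-m_1$. Let $\varrho\in(0,\infty]$ be the first zero of $w'$. The \emph{overshoot} of $\M$ is
\[
\omega=\omega(\M):=-\inf_{0\le t<\varrho}w(t).
\]

\begin{lemma}\label{lw}
The function $w$ is strictly decreasing and convex on $[0,\varrho)$, and $0\le\omega<\infty$. If $\varrho=\infty$, then $\omega=0$ and $w'(t)\to0$.
\end{lemma}

\begin{proof}
As $w$ is nonincreasing on $(-\infty,\varrho)$, so is $S[w]$ on $[0,\varrho)$. This gives convexity. If $\varrho<\infty$, then $w(\varrho)\le0$, since otherwise $S[w](\varrho)\ge m_0w(\varrho)>0$.

Let $\varrho=\infty$. If $w(t_1)<0$ for some $t_1$, then for large $R$
\[
S[w](t_1+R)\le w(t_1)(m_0-\eta(R))+\eta(R)<0 ,
\]
which contradicts $w'<0$. Hence $w\ge0$ and $w'\le-m_0w$. So $w\to0$, and $w'\to0$ by convexity.
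\end{proof}

The next lemma is the counterpart of the backward comparison in \cite[Section 3]{BS}. It says that no solution bounded above by $1$ descends to a given level faster than $w$.

\begin{lemma}\label{back}
Let $y\le1$ be bounded and Borel measurable on $(-\infty,b]$. Suppose that on $[a,b]$ it is absolutely continuous and $y'\ge-S[y]$ almost everywhere. Let $\eps\ge0$ and $w_\eps:=(1+\eps)w-\eps$, and let $\theta\in[0,\varrho]$ be finite. If $a+\theta\le t\le b$ and $y(t)\le w_\eps(\theta)$, then
\begin{equation}\label{comp}
y(t-s)\le w_\eps(\theta-s)\qquad\text{for all }s\ge0 ,
\end{equation}
and consequently
\begin{equation}\label{speed}
S[y](t)\le-w_\eps'(\theta)-\eps m_0 .
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{speed} follows from \eqref{comp}, because
\[
S[y](t)\le S[w_\eps](\theta)\le(1+\eps)S[w](\theta)-\eps m_0 .
\]

First let $\eps>0$. Call $\theta$ \emph{good} if \eqref{comp} holds for every $t$ satisfying the hypotheses. Since $y\le1$, zero is good. Let $\theta_0$ be the supremum of those $\theta\le\varrho$ for which all points of $[0,\theta]$ are good. If $\theta_0=\infty$ we are done. Otherwise $\theta_0$ is good: a point $t$ satisfying the hypotheses for $\theta_0$ satisfies them for each $\theta<\theta_0$, and we may let $\theta\uparrow\theta_0$ in \eqref{comp}.

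Suppose $\theta_0<\varrho$. Choose $\theta_1\in(\theta_0,\varrho)$ such that
\[
w_\eps'<w_\eps'(\theta_0)+\eps m_0\qquad\text{on }[\theta_0,\theta_1].
\]
Take $\theta\in(\theta_0,\theta_1]$ and $t\in[a+\theta,b]$ with $y(t)\le w_\eps(\theta)$. Put $u_0:=t-\theta+\theta_0\ge a+\theta_0$ and
\[
\Delta(u):=y(u)-w_\eps(\theta-t+u),\qquad u\in[u_0,t].
\]
By \eqref{speed} for $\theta_0$, we have $\Delta'(u)>0$ for almost every $u$ at which $y(u)\le w_\eps(\theta_0)$.

Assume $\Delta(u_1)>0$ for some $u_1$. As $\Delta(t)\le0$, there is a first zero $u_2\in(u_1,t]$ of $\Delta$. There $y(u_2)<w_\eps(\theta_0)$, since $w_\eps$ is strictly decreasing. So $\Delta'>0$ almost everywhere just to the left of $u_2$. This makes $\Delta$ negative there, a contradiction.

Thus $\Delta\le0$, which is \eqref{comp} for $s\le\theta-\theta_0$. In particular $y(u_0)\le w_\eps(\theta_0)$. Since $\theta_0$ is good, \eqref{comp} follows for the remaining $s$. Every point of $(\theta_0,\theta_1]$ is therefore good, contrary to the choice of $\theta_0$.

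Finally let $\eps=0$ and $\theta>0$. For $0\le\theta'<\theta$ we have $y(t)<w(\theta')$, so $y(t)\le w_{\eps'}(\theta')$ for small $\eps'>0$. Apply the case just proved, and let $\eps'\to0$ and then $\theta'\to\theta$.
\end{proof}

We shall apply the lemma to the forced equation
\begin{equation}\label{forced}
x'(t)=-\int\big(x(t-s)-d(t)\big)\,\mu_t(ds),\qquad\mu_t\in\M .
\end{equation}

\begin{corollary}\label{barrier}
For each $\omega'>\omega$ there are $L,c>0$ with the following property; if $\varrho<\infty$, one can take $L=\varrho$. Let $x$ solve \eqref{forced} on $[a,b]$ with $|d|\le D$ there. Let $x\le M$ on $(-\infty,b]$, where $M+D>0$. Then for almost every $t\in[a+L,b]$,
\[
x(t)\le-D-\omega'(M+D)\quad\Longrightarrow\quad x'(t)\ge c(M+D).
\]
The same holds with $-x$ in place of $x$.
\end{corollary}

\begin{proof}
Choose $\eps>0$ with $(1+\eps)\omega+\eps\le\omega'$, and put $c:=\eps m_0/2$. By Lemma~\ref{lw} there is a finite $L\in(0,\varrho]$ with $|w_\eps'(L)|\le c$.

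The function $y:=(x+D)/(M+D)$ satisfies $y\le1$ and $y'\ge-S[y]$. At the points in question, $y(t)\le-\omega'\le w_\eps(L)$. So \eqref{speed} gives $S[y](t)\le-c$.
\end{proof}

\section{The overshoot $\omega(\M)$}

\subsection{Growth bounds}

\begin{lemma}\label{bounded}
Let $\omega\le1$. There is $L>0$, equal to $\varrho$ if $\omega=1$, such that every solution of \eqref{mu} satisfies
\[
\sup_{\R}|x|=\sup_{(-\infty,L]}|x|\le e^{m_1L}\sup_{(-\infty,0]}|x| .
\]
\end{lemma}

\begin{proof}
If $\omega<1$, take $L$ from Corollary~\ref{barrier} with $\omega'=1$. If $\omega=1$, then $L=\varrho$ serves for all $\omega'>1$. The inequality in the statement is Gronwall's.

Put $M:=\sup_{(-\infty,L]}|x|$; we may assume $M>0$. Suppose that $|x|$ exceeds $M$, and let $b_0\ge L$ be the infimum of the times when it does. By symmetry, $x(b_0)=-M$. There is then $b>b_0$ with $x<0$ on $[b_0,b]$ and $x(b)<-M$.

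Now $x\le M$ on $(-\infty,b]$. By Corollary~\ref{barrier} with $D=0$, we have $x'>0$ at almost every point of $[b_0,b]$ where $x<-M$. This is incompatible with $x(b)<x(b_0)=-M$.
\end{proof}

\begin{lemma}\label{gain}
Let $\omega<1$ and $\gamma:=(1+\omega)/(1-\omega)$.
\begin{enumerate}
\item[I)] Every bounded solution of \eqref{forced} satisfies $\limsup_{t\to\infty}|x|\le\gamma\limsup_{t\to\infty}|d|$.
\item[II)] If all $\mu_t$ are supported in $[0,H]$, then solutions of \eqref{mu} satisfy $|x(t)|\le Ke^{-\nu t}\sup_{s\le0}|x(s)|$, where $K,\nu>0$ depend only on $\M$ and $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\omega'\in(\omega,1)$, with $L,c$ as in Corollary~\ref{barrier}.

I) Let $M:=\limsup|x|$, $D:=\limsup|d|<\infty$ and $\eps>0$. Choose $t_1$ with $|x|\le M+\eps$ on $[t_1,\infty)$, and replace $x$ by zero before $t_1$. The new function solves \eqref{forced} on $[t_1,\infty)$, with $d(t)$ changed by at most $\eta(t-t_1)\sup|x|/m_0$. The new forcing is thus eventually bounded by $D+\eps$.

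By Corollary~\ref{barrier}, for large $t$ the function $|x|$ decreases at a fixed positive rate whenever
\[
|x|\ge D+\eps+\omega'(M+D+2\eps).
\]
So $M$ does not exceed this number. Letting $\eps\to0$ and $\omega'\to\omega$ gives $M\le D+\omega(M+D)$, that is, $M\le\gamma D$.

II) Suppose $|x|\le M$ on $[t_1-H,\infty)$, where $t_1\ge0$. Earlier values do not enter the equation on $[t_1,\infty)$, so we may replace them by zero. After time $t_1+L$ we have $|x|'\le-cM$ almost everywhere on the set where $|x|\ge\omega'M$. Hence $|x|\le\omega'M$ after time $t_1+L+1/c$. Iterate, starting from Lemma~\ref{bounded}.
\end{proof}

\subsection{Sharpness}

\begin{example}\label{exgen}
Let $\varrho<\infty$. By the measurable maximum theorem \cite[Theorem 18.19]{ab}, there is a measurable choice of $\mu_t\in\M$, $t\in[0,\varrho)$, attaining the supremum in $S[w](t)$. Truncating $\mu_t$ at $R=t$ does not change $\int w(t-s)\,\mu_t(ds)$, so we may assume that $\mu_t$ is supported in $[0,t]$. Extend $\mu_t$ with period $\varrho$. Then
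\[
x(t)=(-\omega)^kw(t-k\varrho),\qquad t\in[k\varrho,(k+1)\varrho],\quad k=0,1,\dots,
\]
solves \eqref{mu}. It is periodic if $\omega=1$ and unbounded if $\omega>1$.

If $\omega<1$, let $M\ge0$ and $D:=M/\gamma$. On the same intervals put
\[
x(t)=(-1)^k\big((M+D)w(t-k\varrho)-D\big),\qquad d(t)=(-1)^{k+1}D .
\]
Since $\omega(M+D)+D=M$, this $x$ is continuous. It solves \eqref{forced}, and $|x(k\varrho)|=M$. So the factor $\gamma$ in Lemma~\ref{gain} is attained.
\end{example}

The discontinuous delay in Example~\ref{ex1} is not needed above the threshold.

\begin{lemma}\label{smooth}
Let $\tau>\tau_*$. There are constants $s_j\ge0$ and smooth positive periodic functions $a_j$, with $\sum a_j\equiv1$ and $\sup_t\sum a_j(t)s_j<\tau$, such that $x'(t)=-\sum_j a_j(t)x(t-s_j)$ has an unbounded solution.
\end{lemma}

\begin{proof}
Choose $\eps\in(0,1)$ so that $\tau_*+\eps P<\tau$, where $k:=1-\eps$ and $P:=2T/k$. The function $p(t):=\varpi(kt)$ is $P$-periodic and $1$-Lipschitz. By Example~\ref{ex1},
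\[
p'(t)=-k\int p(t-s)\,\nu_t(ds),
\]
where $\nu_t$ is a $P$-periodic family of probability measures on $[0,P/2]$ with mean at most $\tau_*/k$.

For a large integer $n$ put $\delta:=P/n$ and $s_j:=j\delta$, $0\le j\le n$. Let $\phi$ be a smooth probability density supported in $[0,\delta]$, and set
\[
q:=p*\phi,\qquad b_j(t):=\int\nu_{t-u}\big([s_j,s_j+\delta)\big)\phi(u)\,du,\qquad y_j(t):=e^{-\delta s_j}q(t-s_j).
\]
These functions are smooth and $P$-periodic, with $\sum b_j=1$ and $\sum b_js_j\le\tau_*/k$. Define $y$ by
\[
q'+\delta q+k\sum_j b_jy_j=-\eps y .
\]
Since $p$ is bounded and Lipschitz, the left side is $O(\delta)$, uniformly in $t$. For large $n$ we therefore have, at every $t$,
\[
\min_jy_j<-\tfrac12<y<\tfrac12<\max_jy_j .
\]

Put $c_j:=e^{\lambda y_j}/\sum_ie^{\lambda y_i}$. As a function of $\lambda\in\R$, the sum $\sum c_jy_j$ has a positive derivative and runs from $\min y_j$ to $\max y_j$. So it equals $y(t)$ for a unique $\lambda(t)$, which is smooth and periodic.

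With $a_j:=kb_j+\eps c_j$, the unbounded function $x(t)=e^{\delta t}q(t)$ solves the equation. Moreover $\sum a_j=1$ and $\sum a_js_j\le\tau_*+\eps P$.
\end{proof}

\subsection{The families $\M(r,\tau)$}

Let $t_\tau$ be the first zero of the solution of
\begin{equation}\label{v}
v'=-v-(1-v)\min\{1,\tau/t\},\qquad v(0)=1 .
\end{equation}
While $0\le v\le1$ we have $-1\le v'\le-\min\{1,\tau/t\}$. So $1\le t_\tau<\infty$, and $t_\tau=1$ for $\tau\ge1$. Put
\begin{gather}
G(\tau):=2(e/2)^\tau-\tau I(\tau),\qquad
J(\tau):=\begin{cases}\tau,&\tau\ge1,\\ 1+\tau\ln(\tau/t_\tau),&\tau<1,\end{cases}\notag\\
r_*(\tau):=\exp\frac{J(\tau)-G(\tau)}{\tau}.\label{rstar}
\end{gather}

\begin{lemma}\label{compute}
Let $\M=\M(r,\tau)$.
\begin{enumerate}
\item[I)] If $r=1$, then $\omega-1$ has the sign of $\Phi(\tau)-2$. For $\tau=\tau_*$ we have $\varrho=T$, and $w=\varpi$ on $[0,T]$.
\item[II)] If $r\le\tau/t_\tau$, then $\omega-1$ has the sign of $r_*(\tau)-r$.
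\end{enumerate}
For all $r$ and $\tau$, the supremum in $S[w](t)$, $0<t<\varrho$, is attained by a measure supported in $\{0,t\}$.
\end{lemma}

\begin{proof}
Let $0<t<\varrho$. By the convexity in Lemma~\ref{lw},
\[
w(t-s)\le w(t)+(1-w(t))\min\{s/t,1\},\qquad s\ge0,
\]
with equality for $s=0$ and $s=t$. Among measures in $\M$ of total mass $m$, the integral is therefore largest for the one with mass $\min\{m,\tau/t\}$ at $t$ and the rest at $0$. Thus
\begin{equation}\label{ode}
-w'=\max_{r\le m\le1}\big(mw+(1-w)\min\{m,\tau/t\}\big).
\end{equation}
If $w\ge0$, the maximum is attained at $m=1$. If $w<0$, it is attained at the point of $[r,1]$ nearest to $\tau/t$.

Write $Z:=1-w$. In case I), $Z(t)=t$ on $[0,\tau]$, so $Z(\tau/r)=\tau$. In case II), $w=v$ up to time $t_\tau$, and $Z'=\min\{1,\tau/t\}$ on $[t_\tau,\tau/r]$. This gives
\[
Z(\tau/r)=J(\tau)+\tau\ln(1/r).
\]
In both cases $\varrho>\tau/r$, and from $\tau/r$ until $\varrho$ equation \eqref{ode} reads
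\begin{equation}\label{lin}
Z'=r-(r-\tau/t)Z .
\end{equation}

Continue $Z$ for all larger $t$ by \eqref{lin}; it stays positive. At a zero of $Z'$ we have $Z''=-\tau Z/t^2<0$. So $Z'$ has at most one zero, and changes sign there. If $\varrho<\infty$, then \eqref{lin} gives
\[
\omega=Z(\varrho)-1=\frac{\tau}{r\varrho-\tau}.
\]
Hence $\omega-1$ has the sign of $2\tau/r-\varrho$, also when $\varrho=\infty$. This is the sign of
\[
-Z'(2\tau/r)=\tfrac r2\big(Z(2\tau/r)-2\big).
\]

In the variable $u=rt/\tau-1$, equation \eqref{lin} has the integrating factor $(e^u/(1+u))^\tau$. Therefore
\[
Z(2\tau/r)=(2/e)^\tau\big(Z(\tau/r)+\tau I(\tau)\big).
\]
Inserting the two values of $Z(\tau/r)$ gives the stated signs. For $r=1$ and $\tau=\tau_*$ we get $\varrho=T$, and \eqref{ode} is \eqref{two}.
\end{proof}

\section{Main results}

\begin{theorem}\label{general}
Let $\M$ be a delay family. All equations \eqref{mu} are asymptotically stable if and only if $\omega(\M)<1$. All their solutions are bounded if and only if $\omega(\M)\le1$.
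\end{theorem}

\begin{proof}
Sufficiency is Lemma~\ref{bounded}, together with Lemma~\ref{gain} for $d=0$. If $\omega\ge1$, then $\varrho<\infty$ by Lemma~\ref{lw}, and Example~\ref{exgen} gives necessity.
\end{proof}

For the unit masses at points of $[0,\tau]$, $\tau\ge1$, one finds $\omega=\tau-\frac12$. This recovers the $\frac32$-criterion.

\begin{theorem}
Parts (i)--(iii) of the Main Result hold.
\end{theorem}

\begin{proof}
By Lemma~\ref{change} we may assume $A\equiv1$. Growth on a bounded initial interval is controlled by Gronwall's inequality. After such an interval, \eqref{eq} has the form \eqref{mu} with $\M=\M(1,\tau)$, where $\tau<\tau_*$ in (i) and $\tau=\tau_*$ in (ii). Lemma~\ref{compute} gives $\omega<1$ and $\omega=1$ respectively, so Theorem~\ref{general} applies.

Under the extra hypotheses of (i), the transformed delays are bounded. Also $\int_s^tA\ge c_1(t-s)-c_2$ for $t\ge s\ge0$, with some $c_1>0$. So Lemma~\ref{gain}~II), applied from any initial point, gives uniform exponential stability.

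The last claim of (ii) is Example~\ref{ex1}, and (iii) is Lemma~\ref{smooth}.
\end{proof}

Next we give the sharp form of \eqref{bb2}.

\begin{theorem}\label{ratio}
Let $0<a_0\le A_0$ and $\tau>0$. All equations \eqref{eq} with
\[
a_0\le A(t)\le A_0,\qquad\sum_ja_j(t)(t-h_j(t))\le\tau
\]
are asymptotically stable if and only if $a_0/A_0>r_*(\tau)$, where $r_*$ is given by \eqref{rstar}.
\end{theorem}

\begin{proof}
In the time $A_0t$, these equations have the form \eqref{mu} with $\M=\M(r,\tau)$, where $r=a_0/A_0$. By the last assertion of Lemma~\ref{compute}, Example~\ref{exgen} can be realised as an equation \eqref{eq} with two terms. So all the equations are asymptotically stable if and only if $\omega<1$. For $r\le\tau/t_\tau$, Lemma~\ref{compute}~II) completes the proof.

The case $r>\tau/t_\tau$ arises only for $\tau<1$. Then $I(\tau)\le(e/2)^\tau$ gives $G(\tau)\ge(2-\tau)(e/2)^\tau>1$, and so
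\[
r_*(\tau)=\frac{\tau}{t_\tau}\,e^{(1-G(\tau))/\tau}<\frac{\tau}{t_\tau}<r .
\]
Stability holds for the larger family $\M(\tau/t_\tau,\tau)$, and hence for $\M(r,\tau)$.
\end{proof}

For $\tau=1$ the exact condition is $a_0/A_0>r_*(1)\approx0.553$, whereas \eqref{bb2} requires $a_0/A_0>0.731$. For small $\tau$ the difference is much larger: \eqref{bb2} requires a ratio of order $\tau$, whereas $r_*(\tau)=e^{-(1+o(1))/\tau}$ (Appendix~\ref{appA}).

The overshoot also determines how strongly such equations may be coupled. Given delay families $\M_1,\dots,\M_N$ and numbers $\beta_{ij}\ge0$, consider all systems
\begin{equation}\label{sys}
x_i'(t)=-\int\big(x_i(t-s)-d_i(t)\big)\,\mu_{i,t}(ds),\qquad d_i(t)=\sum_{j=1}^Nb_{ij}(t)x_j(g_{ij}(t)),
\end{equation}
with measurable parameters satisfying $\mu_{i,t}\in\M_i$, $|b_{ij}|\le\beta_{ij}$, $g_{ij}(t)\le t$ and $g_{ij}(t)\to\infty$. Sufficient conditions of the following type, for one bounded delay in each diagonal term, go back to So, Tang and Zou \cite{stz}.

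\begin{theorem}
Put $\omega_i:=\omega(\M_i)$. All solutions of all systems \eqref{sys} tend to zero if and only if every $\omega_i<1$ and the matrix $(\gamma_i\beta_{ij})$, where $\gamma_i:=(1+\omega_i)/(1-\omega_i)$, has spectral radius less than one.
\end{theorem}

\begin{proof}
Assume the condition. There are $\omega_i'\in(\omega_i,1)$ and $v_i>0$ such that
\[
\frac{1+\omega_i'}{1-\omega_i'}\sum_j\beta_{ij}v_j<v_i\qquad\text{for all }i.
\]
Let $L$ be the largest of the corresponding constants in Corollary~\ref{barrier}. Choose $K$ with $\sup_{(-\infty,L]}|x_i|<Kv_i$ for all $i$.

Suppose that $b>L$ is the first time at which $|x_i(b)|=Kv_i$ for some $i$. Put $M:=Kv_i$ and $D:=K\sum_j\beta_{ij}v_j$, so that $D+\omega_i'(M+D)<M$. By Corollary~\ref{barrier}, $|x_i|$ decreases just before $b$, which is impossible. So $x$ is bounded.

By Lemma~\ref{gain}, the numbers $M_i:=\limsup|x_i|$ satisfy $M_i\le\gamma_i\sum_j\beta_{ij}M_j$. Since the spectral radius is less than one, they all vanish.

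Conversely, if some $\omega_i\ge1$, use Example~\ref{exgen} with all $b_{ij}=0$. Otherwise suppose that the spectral radius is at least one. The Perron--Frobenius theorem gives a nonzero vector $v\ge0$ with $v_i/\gamma_i\le\sum_j\beta_{ij}v_j$.

If $\varrho_i<\infty$, let $x_i,d_i$ be the forced solution of Example~\ref{exgen} with $M=v_i$. If $\varrho_i=\infty$, then $\gamma_i=1$, and we take $x_i\equiv d_i\equiv v_i$. Let $g_{ij}(t)$ be the last multiple of $\varrho_j$ not exceeding $t$, or $t$ itself when $\varrho_j=\infty$. Then $|x_j(g_{ij}(t))|=v_j$ and $|d_i(t)|=v_i/\gamma_i$. So piecewise constant $b_{ij}$ with $|b_{ij}|\le\beta_{ij}$ can be chosen to satisfy \eqref{sys}. This solution does not tend to zero.
\end{proof}

We turn to the critical case, and begin with the case of equality in Lemma~\ref{back}.

\begin{lemma}\label{rigid}
Let $\M=\M(1,\tau_*)$. Let $y:\R\to[-1,1]$ be Lipschitz, with $y'\ge-S[y]$ almost everywhere and $y(T)=-1$. Then $y=\varpi$ on $[0,T]$.
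\end{lemma}

\begin{proof}
Lemma~\ref{back} with $\eps=0$ and $\theta=T$ gives $y\le w$ on $(-\infty,T]$. Hence $y'\ge-S[w]=w'$ on $[0,T]$, and $w-y$ is nonnegative and nonincreasing there. It suffices to show that $y(0)=1$.

The function $S[y]$ is continuous. If $S[y](T)<0$, then $y<-1$ just before $T$, which is excluded. So some $\mu\in\M$ satisfies $\int y(T-s)\,\mu(ds)\ge0$. On the other hand,
\[
y(T-s)\le w(T-s)\le-1+2s/T,\qquad s\ge0 ,
\]
and the $\mu$-integral of the right side is at most $-1+2\tau_*/T=0$. Thus $\mu$ has mean $\tau_*$, and both inequalities are equalities $\mu$-almost everywhere.

As $w$ is convex and not affine on $[0,T]$, the second inequality is strict unless $s\in\{0,T\}$. So $\mu$ has an atom at $T$, and $y(0)=1$.
\end{proof}

\begin{theorem}
Part (iv) of the Main Result holds.
\end{theorem}

\begin{proof}
The case $M=0$ is trivial, so normalise $M=1$. Let $H$ bound the delays. For $t\ge T$, apply Lemma~\ref{bounded} from the initial point $t-T$, discarding the values before $t-T-H$. This gives
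\begin{equation}\label{window}
\sup_{[t-T-H,\,t]}|x|\ge\sup_{[t,\infty)}|x|\ge1 .
\end{equation}

Since $\limsup|x|=1$ and $A\equiv1$, any sequence of translates $x(u_n+\cdot)$ with $u_n\to\infty$ has a subsequence converging locally uniformly to a $1$-Lipschitz function $y$ with $|y|\le1$. Passing to the limit in the integrated equation shows that $y'\ge-S[y]$ and $(-y)'\ge-S[-y]$. By \eqref{window}, $|y|=1$ at arbitrarily large times.

Apply Lemma~\ref{rigid} alternately to $y$ and $-y$, going backwards from such a time. It shows that $y$ is a translate of $\varpi$ on the half-line ending there. Hence $y$ is a translate of $\varpi$ on $\R$. Consequently the distance $\delta(t)$ in $C[0,2T]$ from $x(t+\cdot)$ to the set of translates of $\varpi$ tends to zero.

Choose a large $t_0$ with $x(t_0)$ close to $1$. Let $t_{i+1}$ be a maximum point of $(-1)^{i+1}x$ on $[t_i+T/2,t_i+3T/2]$. Suppose that $(-1)^ix(t_i)$ is close to $1$ and $\delta(t_i)$ is small. Then the approximating translate of $\varpi$ has an extremum of sign $(-1)^i$ near $t_i$, and so one of the opposite sign in that interval. Thus
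\[
(-1)^{i+1}x(t_{i+1})\ge1-\delta(t_i).
\]
By induction, $(-1)^ix(t_i)\to1$.

Every limit of $(-1)^ix(t_i+\cdot)$ is therefore a translate of $\varpi$ equal to $1$ at the origin, that is, $\varpi$ itself. The only minimum point of $\varpi$ in $[T/2,3T/2]$ is $T$, so $t_{i+1}-t_i\to T$. The assertion follows.
\end{proof}

\section{Discussion}

Example~\ref{ex1} shows why the constant falls below $\frac32$. With a single delay bounded by $\tau$, the last extremum drops out of the equation after time $\tau$. Under a bound on the mean, it can be kept at time $t$ with weight $\tau/t$, and the undelayed term pays for this. Because the descent is convex, this is worse than any intermediate delay. The weights must change during the descent, so there is no conflict with Proposition~\ref{pK}.

Each assumption in Definition~\ref{family} has a specific role. The lower bound on the mass makes $w_\eps$ a strict comparison function, and compactness makes the distant past negligible. Closure under truncation is used only in Example~\ref{exgen}, where the solution restarts from its latest extremum.

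Without closure under truncation, $\omega<1$ is still sufficient for stability, but it is no longer necessary. For a single constant delay it gives $\frac32$ in place of $\frac\pi2$. The present argument therefore does not give exact thresholds when the delays are also bounded from below. Nor does it cover coefficients $a_j$ that change sign, since then $S$ is not monotone.

\appendix

\section{The value of $\tau_*$ and the asymptotics of $r_*$}\label{appA}

Write $I(\tau)=\sum_{k\ge0}I_k\tau^k/k!$, where $I_k:=\int_0^1(u-\ln(1+u))^k\,du$. With $\ell:=\ln2$ we have $I_0=1$ and
\begin{gather*}
I_1=\tfrac32-2\ell=0.113705\ldots,\qquad I_2=2(1-\ell)^2-\tfrac16=0.021650\ldots,\\
I_3=\tfrac{10}3-8\ell+6\ell^2-2\ell^3=0.004824\ldots
\end{gather*}
For $k\ge4$ we have $0<I_k\le(1-\ell)^{k-3}I_3$. So for $\tau\le1.42$ the terms with $k\ge4$ sum to less than $0.00029$. It follows that $I(1.411)<1.1846$ and $I(1.413)>1.1845$. Hence
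\[
\Phi(1.411)<0.91515\cdot2.1846<2<0.91588\cdot2.1845<\Phi(1.413).
\]

Now let $\tau<1/e$. Before $t_\tau$, the solution of \eqref{v} satisfies $v'\le-v$, and $v'\le-\tau/t$ for $t\ge\tau$. If it is still positive at $t=\ln(1/\tau)$, it is at most $\tau$ there, and it vanishes by $t=e\ln(1/\tau)$. So $1\le t_\tau\le e\ln(1/\tau)$. As $\tau\to0$ we get $J(\tau)\to1$ and $G(\tau)\to2$, whence $\tau\ln r_*(\tau)\to-1$.

\section{Change of variables}\label{appB}

The following reduction is due to Ladas, Sficas and Stavroulakis \cite{lss}. For a coefficient that may vanish, see \cite[Appendix B]{BS}. We include the version for several terms.

\begin{lemma}\label{change}
Let $f(t):=\int_0^tA$ and $g(\xi):=\min\{t:f(t)=\xi\}$. If $x$ solves \eqref{eq}, then $x=\tilde x\circ f$, where $\tilde x:=x\circ g$ satisfies, for almost every $\xi\ge0$,
\[
\tilde x'(\xi)=-\sum_j\frac{a_j(g(\xi))}{A(g(\xi))}\,\tilde x(\xi-s_j(\xi)),\qquad s_j(\xi):=\int_{h_j(g(\xi))}^{g(\xi)}A .
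\]
This equation has total coefficient $1$ and mean delay $\bar\tau(g(\xi))$.
\end{lemma}

\begin{proof}
On an interval where $f$ is constant, all $a_j$ vanish almost everywhere, so $x$ is constant as well. Hence $x=\tilde x\circ f$.

We have $g(\xi)\le t$ exactly when $\xi\le f(t)$. So $g$ carries Lebesgue measure to $A(t)\,dt$. In particular $A(g(\xi))>0$ almost everywhere, and
\[
\int_0^{g(\xi)}F(t)A(t)\,dt=\int_0^\xi F(g(\zeta))\,d\zeta
\]
for locally bounded measurable $F$. Take $F=\sum_j(a_j/A)\,x\circ h_j$, and note that $f(h_j(g(\xi)))=\xi-s_j(\xi)$.
\end{proof}

\end{document}
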